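# A short proof of the converse sum-of-squares Lyapunov theorem with its degree bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peet and Papachristodoulou showed that a polynomial vector field that is exponentially stable on a bounded set has a sum-of-squares Lyapunov function, with an explicit degree bound independent of the dimension. We give a short proof of the full theorem. We stop each Picard integral at the time when its standard relative error bound $t^j/j!$ reaches $1$. The error bound then holds for all time, and a single induction gives every estimate we need. The proof also lowers the exponent in the degree bound from quadratic to linear in the ratio of the Lipschitz constant to the decay rate.

## 1. The theorem, previous proofs, and what is new

Let $|\cdot|$ be the Euclidean norm and $B_r$ the closed ball of radius $r$ about $0$. Throughout, $f:\mathbb R^n\to\mathbb R^n$ is a polynomial map of degree $q$, and $M\subseteq B_r$ is any set containing a nonzero point. (For $M=\{0\}$ there is nothing to prove.) We assume that there are $K\ge1$ and $\lambda>0$ such that, for every $x\in M$, the solution of $\dot\phi=f(\phi)$, $\phi(0)=x$, satisfies
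$$|\phi(t)|\le Ke^{-\lambda t}|x|\qquad(t\ge0).$$

Write $Dg(x)=g'(x)f(x)$ for the derivative of a scalar or vector function $g$ along $f$. An *SOS Lyapunov function* is a sum of squares of polynomials $V$ such that, for some $\alpha,\beta,\gamma>0$,
$$\alpha|x|^2\le V(x)\le\beta|x|^2,\qquad DV(x)\le-\gamma|x|^2\qquad(x\in M).$$
Given a Lipschitz constant $L$ for $f$, put
$$\ell=\frac{L\log(2K^2)}{2\lambda}.$$

The following is the main theorem of [1], where our $d$ is written $TL$.

**Theorem 1 (Peet–Papachristodoulou).** *Let $L$ be a Lipschitz constant for $f$ on $B_{4Kr}$. Let $0<d<\frac12$, let $N,k$ be integers with $Nd>\ell$, and put $c=K^2d^k\sum_{i=0}^{N-1}(e^d+Kd^k)^i$. Suppose that*
$$c^2+K\ell d^{k-1}(1+c)(K+c)<\tfrac12,\tag{1}$$
$$c<K,\qquad c^2<\frac{1-e^{-2\ell}}{2K\ell}.\tag{2}$$
*Then there is an SOS Lyapunov function of degree at most $2q^{Nk-1}$, and of strictly smaller degree if $q\ge2$.*

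The statement in [1] says "less than" for all $q$. For $q=1$ this must mean "at most", as it does in [1, §VII], since a sum of squares of degree less than $2$ is constant.

### Previous proofs

- **Peet and Papachristodoulou [1]** start from the classical Lyapunov function $\int|\phi|^2\,dt$ (see [5, Theorem 4.14]) and replace $\phi$ by a polynomial approximation. They run the Picard iteration on $N$ short intervals and compose the results. Four lemmas control the approximation and its derivative, first on one interval and then across the restarts.

- **Ahmadi and Parrilo [3, Lemma 5.1]** observed that mere existence of a sum-of-squares Lyapunov function is much easier: one can square a polynomial Lyapunov function, such as the one provided by Peet [2]. This gives no degree bound, and it loses the quadratic lower bound at the origin.

- **Zhao, Zhao and Gan [4, §4]** give the simplest quantitative proof I know. They extend $f$ to a compactly supported $C^2$ field, bound two derivatives of its flow, and prove a $C^1$ error estimate for tensor Bernstein polynomials. For $M$ a ball, they obtain degree at most $\exp(C_{n,q,K}(1+L/\lambda))$. They also show that exponential growth in $L/\lambda$ is unavoidable when $K>1$ and $n,q$ are large enough. Their upper bound depends on the dimension, so it does not give Theorem 1.

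### What is new

We prove the following statement directly.

**Theorem 2.** *Let $L$ be a Lipschitz constant for $f$ on $B_{2Kr}$, and let $m\ge1$ be an integer with*
$$9K^2\ell^m\le(m-1)!.\tag{3}$$
*Then there is an SOS Lyapunov function of degree at most $2q^{m-1}$.*

The proof, in Section 2, has one lemma and uses only calculus. It needs no restarts, fixed-point theorem, extension of $f$, derivatives of the flow in the initial point, or approximation theorem. Section 3 deduces Theorem 1 with the better bound $2q^{Nk-2}$ and without assuming (2). Section 4 gives the closed-form bound $2q^{\lceil5\ell\rceil}$.

The new ingredient is the stopping rule in (5) below. The factorial estimate for ordinary Picard iterates is classical [6, Chapter 1]. The ideas of integrating the square of a Picard iterate $y$ and of tracking the defect $Dy-\partial_ty$ come from [1]. Adding a small multiple of $|x|^2$ to obtain positivity is also done in [4]. No result of these papers is assumed.

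## 2. Proof of Theorem 2

Since a solution tends to $0$, we have $f(0)=0$. Hence $|f(z)|\le L|z|$ on $B_{2Kr}$, and solutions starting in $M$ satisfy $|\phi(t)|\ge e^{-Lt}|x|$. Therefore $L\ge\lambda$, that is,
$$2K^2\le e^{2\ell}.\tag{4}$$

Replacing $f$ by $f/L$ and $\lambda$ by $\lambda/L$ changes neither $\ell$ nor the set of SOS Lyapunov functions. So we assume $L=1$. Then
$$|f(z)|\le|z|,\quad\|f'(z)\|\le1\qquad(z\in B_{2Kr}),$$
$$|\phi(t)|\le K|x|,\quad|\phi(\ell)|^2\le\tfrac12|x|^2\qquad(x\in M,\ t\ge0).$$

### The stopped Picard iteration

Let $p_j(t)=t^j/j!$. For $j\ge1$, let $\tau_j=(j!)^{1/j}$ be the time at which $p_j$ reaches $1$. For $t\ge0$ define
$$y_1(t,x)=x,\qquad y_{j+1}(t,x)=x+\int_0^{\min(t,\tau_j)}f(y_j(s,x))\,ds.\tag{5}$$
By induction, $y_j$ is a polynomial map in $x$ of degree at most $q^{j-1}$, and its coefficients are continuous piecewise polynomial functions of $t$. Put
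$$w_j=Dy_j-\partial_ty_j,$$
where $D$ acts on $x$. Statements about $w_j$ exclude the finitely many break points in $t$.

Ordinary Picard iterates can leave the ball on which the Lipschitz bound holds. The rule (5) prevents $f$ from being evaluated outside that ball. Once the error bound for $y_j$ is worse than the error bound for the approximation $0$, we integrate $f(0)=0$ instead of $f(y_j)$.

**Lemma.** *Let $x\in M$ and $\rho=K|x|$. For all $j\ge1$ and $t\ge0$,*
$$|y_j-\phi|\le\rho\,p_j(t),\qquad|w_j|\le(2j-1)\rho\,p_{j-1}(t).$$

*Proof.* For $j=1$ we have $|x-\phi(t)|\le\int_0^t|f(\phi)|\,ds\le\rho t$ and $|w_1|=|f(x)|\le\rho$.

Assume both bounds for $j$, and put $\sigma=\min(t,\tau_j)$. On $[0,\tau_j]$ we have $p_j\le1$, so $|y_j|\le2\rho$ and $y_j\in B_{2Kr}$. On $[\tau_j,\infty)$ we have $p_j\ge1$, so $|f(\phi)|\le\rho\le\rho p_j$. Therefore
$$|y_{j+1}(t)-\phi(t)|\le\int_0^\sigma|f(y_j)-f(\phi)|\,ds+\int_\sigma^t|f(\phi)|\,ds\le\int_0^t\rho\,p_j\,ds=\rho\,p_{j+1}(t).$$

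Next apply $D$ to (5). Since $Dy_j=\partial_sy_j+w_j$ and $y_j(0)=x$,
$$Dy_{j+1}(t)=f(x)+\int_0^\sigma f'(y_j)\,Dy_j\,ds=f(y_j(\sigma))+\int_0^\sigma f'(y_j)\,w_j\,ds.$$
The last integral has norm at most $(2j-1)\rho\,p_j(t)$. If $t<\tau_j$, the term $f(y_j(\sigma))$ equals $\partial_ty_{j+1}(t)$. If $t>\tau_j$, then $\partial_ty_{j+1}(t)=0$ and $|f(y_j(\sigma))|\le2\rho\le2\rho\,p_j(t)$. In both cases $|w_{j+1}(t)|\le(2j+1)\rho\,p_j(t)$. ∎

### The Lyapunov function

Define
$$W(x)=\int_0^\ell|y_m(t,x)|^2\,dt.$$
The coefficients of $y_m$ span a finite-dimensional subspace of $L^2[0,\ell]$. In an orthonormal basis $(e_i)$ of this subspace, write $y_m(t,x)=\sum_ie_i(t)a_i(x)$. Then $W=\sum_i|a_i|^2$ is a sum of squares of polynomials, and $\deg W\le2q^{m-1}$.

Put $\varepsilon=K^2p_m(\ell)$, so that (3) says $m\varepsilon\le\frac19$. For $x\in M$ and $0\le t\le\ell$, the Lemma gives
$$|y_m(t)|\le(1+\varepsilon)\rho,\qquad|y_m(\ell)|\le\Big(\tfrac1{\sqrt2}+\varepsilon\Big)|x|,\qquad\int_0^\ell|w_m|\,dt\le(2m-1)\rho\,p_m(\ell).$$
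Since $\rho^2p_m(\ell)=\varepsilon|x|^2$, it follows that
$$\begin{aligned}
DW&=2\int_0^\ell\langle y_m,\partial_ty_m+w_m\rangle\,dt\\
&=|y_m(\ell)|^2-|x|^2+2\int_0^\ell\langle y_m,w_m\rangle\,dt\\
&\le\Big(-\tfrac12+\sqrt2\,\varepsilon+\varepsilon^2+(4m-2)\varepsilon(1+\varepsilon)\Big)|x|^2\\
&\le\Big(-\tfrac12+4m\varepsilon(1+\varepsilon)\Big)|x|^2\\
&\le\Big(-\tfrac12+\tfrac49\cdot\tfrac{10}9\Big)|x|^2=-\tfrac1{162}|x|^2.
\end{aligned}$$
On $M$ we also have $0\le W\le2\ell K^2|x|^2$ and $D|x|^2\le2|x|^2$. So the sum of squares $V=W+\frac1{648}|x|^2$ satisfies
$$\tfrac1{648}|x|^2\le V(x)\le(1+2\ell K^2)|x|^2,\qquad DV(x)\le-\tfrac1{324}|x|^2\qquad(x\in M).$$
This proves Theorem 2. ∎

## 3. Proof of Theorem 1

We keep the normalization $L=1$ and show that degree at most $2q^{Nk-2}$ suffices.

Put $u=K^2\ell d^{k-1}$. Then $c\ge NK^2d^k\ge u$, so (1) gives $u^2+u(1+u)<\frac12$. Hence $u<\frac13$. By (4) we have $\ell\ge\frac12\log2>\frac13$, which forces $k\ge2$. Since $d>\ell/N$, we obtain
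$$K^2\ell^k<\tfrac13N^{k-1}.$$

**Case $\ell>1$.** Here $N>2\ell>2$, so $N\ge3$ and $9N\le3^N$. For $m=Nk-1$,
$$9K^2\ell^m\le9(K^2\ell^k)^N<\frac{9N}{3^N}\,N^{m-N}\le N(N+1)\cdots(m-1)\le(m-1)!.$$
Theorem 2 now gives degree at most $2q^{Nk-2}$.

**Case $\ell\le1$.** We show that $V=|x|^2$ works, which suffices because $Nk\ge2$. For $x\in M$ put $g(t)=|\phi(t)|^2$ and $v=f(\phi)$. Then
$$g''=2|v|^2+2\langle\phi,f'(\phi)v\rangle\ge2|v|^2-2|\phi||v|\ge-g.$$
As in Sturm's comparison argument, integration by parts gives
$$0\le\int_0^\ell(g''+g)\sin(\ell-t)\,dt=g(\ell)-g(0)\cos\ell-g'(0)\sin\ell.$$
Here $g(0)=|x|^2$, $g'(0)=DV(x)$ and $g(\ell)\le\frac12|x|^2$. Thus
$$DV(x)\le-\frac{\cos\ell-\frac12}{\sin\ell}\,|x|^2,$$
and the fraction is positive because $0<\ell\le1<\pi/3$. ∎

## 4. A closed-form bound, and remarks

**Corollary.** *If $L$ is a Lipschitz constant for $f$ on $B_{2Kr}$, there is an SOS Lyapunov function of degree at most $2q^{\lceil5\ell\rceil}$.*

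*Proof.* Let $j=\lceil5\ell\rceil$. Using in turn $j!\ge e(j/e)^j$, $(5/e)^5>e^3$, $e^\ell\ge e\ell$ and (4), we get
$$\frac{j!}{\ell^j}\ge e\,(5/e)^{5\ell}\ge e^{1+3\ell}\ge e^2\ell\,e^{2\ell}\ge9K^2\ell.$$
This is (3) for $m=j+1$. ∎

**Comparison of the exponents.** In Theorem 1, the condition $c<K$ implies $d^ke^{(N-1)d}<1$, and so $k\log(1/d)>\ell-\frac12$. Also $N>\ell/d$ and $d\log(1/d)\le1/e$. Hence every admissible choice of parameters has
$$Nk>e\,\ell\,\big(\ell-\tfrac12\big).$$
The exponent of $q$ in Theorem 1 therefore grows at least quadratically in $\ell$, whereas in the Corollary it grows linearly. For fixed $n,q,K$, a bound of single-exponential order in $L/\lambda$ is already known [4]. The Corollary attains that order with explicit constants that do not depend on $n$.

**The original argument.** Two steps in the arXiv version of [1] need repair. The proof of the main theorem uses $|a+b|^2\le|a|^2+|b|^2$, which fails in general. The derivative estimate for the concatenated iterates omits the chain-rule factor from the earlier subintervals. The proof above keeps the cross terms and has no concatenation, and it shows that the stated degree bound is nevertheless correct.
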